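\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,times,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
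\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\BdR}{\mathbb{B}_{\mathrm{dR}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\mathrm{dR}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\RigDA}{RigDA}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}
\title{Geometric models for the de Rham-Fargues-Fontaine cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Bras and Vezzani associate to a smooth rigid analytic variety $V$ over a perfectoid space $P$ of characteristic $p$ a motive over the Fargues-Fontaine curve $\mcX(P)$. We show that it is the motive of a smooth variety over $\mcX(P)$ as soon as $P$ is affinoid and $V$ is qcqs, and that this variety cannot in general be chosen proper. Indeed, we prove that the $p$-adic \'etale cohomology of any smooth proper family over the curve of a geometric point is a de Rham Galois representation, and that the Hodge and de Rham bundles of such a family are trivial. The proofs rest on H\'enon maps, motivic continuity and a Poincar\'e lemma relative to the curve.
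\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article has two goals, both related to the following construction. For an admissible perfectoid space $P$ of characteristic $p$, Le Bras and Vezzani \cite{lbv} define a monoidal functor
$$
\mcD\colon\RigDA(P)\to\RigDA(\mcX(P))
$$
from rigid analytic motives over $P$ to those over the relative Fargues-Fontaine curve. Its composition with the overconvergent de Rham realization is the \emph{de Rham-Fargues-Fontaine cohomology} $\dR^{\FF}_P$, whose existence was predicted in \cite[Conjecture 6.4]{scholze-icm}. The definition of $\mcD$ inverts the relative Frobenius, which is possible for motives and not for varieties. For this reason, it is left open in \cite[Remark 5.6]{lbv} whether $\mcD$ sends the motive of a smooth variety to the motive of a smooth variety or, in cohomological terms, whether $\dR^{\FF}_P(V)$ is the de Rham cohomology of an actual family over the curve.

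Our first goal is to answer this question positively (see Theorem \ref{thm:A}).

\begin{thm*}
Let $P$ be an admissible affinoid perfectoid space of characteristic $p$ and let $V$ be a smooth qcqs rigid analytic variety over $P$. There is a smooth, quasi-compact and separated rigid analytic variety $Z$ over $\mcX(P)$ such that
$$
\mcD(\Q_P(V))\cong\Q_{\mcX(P)}(Z).
$$
In particular, $\dR^{\FF}_P(V)$ is the overconvergent de Rham cohomology of $Z$ over $\mcX(P)$.
\end{thm*}

No liftability or reduction hypothesis is made on $V$. The idea can be described in a few lines. Up to $\B^1$-homotopy, $V$ is an open subset $T$ of a polydisc. Such a subset lifts to a neighborhood of $\{p=0\}$ in $\mcY_{[0,\infty)}(P)$, and so does its Frobenius $x\mapsto x^p$. One cannot glue spaces along this map, as it is not injective. But after doubling the number of variables it is homotopic to the H\'enon map
$$
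(x,y)\mapsto(x^p+p^ky,x)
$$
which is an open immersion wherever $p$ is invertible. We obtain $Z$ by using it to glue the two ends of a fundamental domain for Frobenius.

The variety $Z$ is not proper, even when $V$ is. One might hope for a better model by analogy with complex geometry. The curve is the $p$-adic counterpart of the twistor line \cite[Section 6]{scholze-icm}, and every compact hyperk\"ahler manifold sits in a smooth proper, non-algebraic family over the complex twistor line, on which the relative symplectic forms define a bundle of degree $-2$ \cite{hklr}. Our second goal is to show that nothing of this kind happens $p$-adically (see Theorem \ref{thm:B} and Corollary \ref{cor:HT}).

\begin{thm*}
Let $C$ be an algebraically closed perfectoid field of characteristic $p$ and let $f\colon Z\to\mcX(C)$ be a smooth proper morphism of adic spaces. For every $n$ the following hold.
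\begin{enumerate}
\item The local system $R^nf_*\Q_p$ comes from a de Rham representation $L^n$ of $\Gal(\overline{\Q}_p/\Q_p)$.
\item There is a canonical filtered isomorphism
$$
R^nf_*\Omega^\bullet_{Z/\mcX(C)}\cong D_{\dR}(L^n)\otimes_{\Q_p}\mcO_{\mcX(C)}
$$
and all the Hodge sheaves $R^if_*\Omega^j_{Z/\mcX(C)}$ are trivial vector bundles.
\item The Hodge-Tate filtration of the fiber of $f$ at any classical point is the one defined by the Hodge-Tate decomposition of $L^n$.
\end{enumerate}
\end{thm*}

It follows that a motive whose de Rham-Fargues-Fontaine cohomology has a non-zero slope cannot be sent by $\mcD$ to anything built from smooth proper families by twists, cones and direct summands (Corollary \ref{cor:nogo}). This applies to every smooth projective variety of positive dimension.

Several of our tools are borrowed. Replacing a variety by a diagram of tubes is Berthelot's method \cite{berthelot}, and the use of H\'enon maps as invertible models of polynomial maps comes from complex dynamics \cite{ho}. The period sheaves and the Poincar\'e lemma of Section \ref{sec:periods} are adapted from those of Brinon \cite{brinon} and Scholze \cite{scholze-ph} for smooth varieties over a $p$-adic field, and Proposition \ref{prop:push} is modeled on computations of Le Bras \cite{lb} and Bosco \cite{bosco} in that setting. The Hodge-Tate theory of families of rigid varieties is developed in \cite{heuer}. Other geometric interpretations, in terms of stacks and of bundles on thickenings of the curve, can be found in \cite{ablrs} and \cite{howe}. To our knowledge the two theorems above are new. Their scope is however limited to the geometric nature of $\mcD$. They do not advance the main open problems on $\dR^{\FF}$, which are the $p$-adic weight-monodromy conjecture (see \cite{bkv}) and the comparison with $\ell$-adic cohomology in each degree.
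\\

In Section \ref{sec:tubes} we fix our conventions and show that a smooth qcqs variety has the motive of an open subset of a polydisc. In Section \ref{sec:henon} we introduce the H\'enon bundles and prove the first theorem. In Section \ref{sec:periods} we construct period sheaves for smooth spaces over the curve. Finally, in Section \ref{sec:proper} we prove the second theorem and draw its motivic consequences.

\section{Rigid analytic motives and tubes}\label{sec:tubes}

\subsection{Definitions and conventions}
We follow the notation of \cite{lbv} and refer to it for the notions of admissible adic space and of smooth and \'etale morphism. We write $\B^n$ for the closed polydisc, $\T^n$ for the torus, $\RigDA(S)$ for the category of \'etale rigid analytic motives over $S$ with rational coefficients, and $\Q_S(W)$ for the motive of a smooth $W\to S$. We need the following properties (see \cite{agv} and \cite[Theorems 2.10 and 2.12]{lbv}).
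\begin{enumerate}[(M1)]
\item The projection $\Q_S(W\times\B^m)\to\Q_S(W)$ is invertible.
\item For a finite open cover $\{W_i\}$ of $W$ one has $\Q_S(W)\cong\colim_J\Q_S(W_J)$, where $J$ runs over the non-empty sets of indices and $W_J=\bigcap_{i\in J}W_i$.
\item If $S$ and $W$ are qcqs then $\Q_S(W)$ is compact. If $S\sim\varprojlim S_m$ with all spaces qcqs, a compact motive over $S_0$ that vanishes over $S$ vanishes over some $S_m$.
\end{enumerate}

The following elementary fact will be used several times.

\begin{lemma}\label{lem:compact}
Let $W$ be a qcqs admissible adic space and let $u\in\mcO(W)$ be a topologically nilpotent unit. Any open neighborhood of the zero section in $W\times\B^m$ contains the subset $\{|b_1|,\ldots,|b_m|\leq|u|^k\}$ for $k\gg0$.
\end{lemma}
\begin{proof}
These subsets are constructible and their intersection is the zero section. The complement of the neighborhood is compact for the constructible topology, so it misses one of them.
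\end{proof}

\subsection{Open subsets of polydiscs}
Until the end of Section \ref{sec:henon} we fix an admissible affinoid perfectoid space $P$ of characteristic $p$ with a pseudo-uniformizer $\varpi$.

\begin{dfn}
Let $W$ be smooth and qcqs over $P$. A \emph{tube} for $W$ is an open immersion $e\colon W\times\B^m\to\B^N_P$ over $P$. Its \emph{core} is the restriction $W\to\B^N_P$ of $e$ to the zero section.
\end{dfn}

\begin{lemma}\label{lem:tubes}
\begin{enumerate}
\item Any smooth variety over $P$ is covered by open affinoids admitting a tube.
\item If $\iota$ is the core of a tube for $W$, if $W'\subset W$ is a quasi-compact open subset and $g\colon W'\to\B^{N'}_P$ is any $P$-morphism, then $(\iota,g)$ is the core of a tube for $W'$.
\item If $\iota$ is the core of a tube for $W$ and $O$ is an open neighborhood of $\iota(W)$, then $\iota$ is the core of a tube with image in $O$.
\end{enumerate}
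\end{lemma}
\begin{proof}
For (1), let $W$ be an affinoid with a map $x\colon W\to\B^d_P$ which is a composition of rational embeddings and finite \'etale maps. We choose $y_1,\ldots,y_m\in\mcO^+(W)$ generating a dense $\mcO(P)$-subalgebra of $\mcO(W)$, and we let $y',y''$ be the two pullbacks of $y=(y_i)$ to $W\times_{\B^d_P}W$. The diagonal is open because $x$ is \'etale, and it is closed because it is the locus $y'=y''$. Its complement is therefore quasi-compact, and for $k\gg0$ it contains no point where $|y'_i-y''_i|\leq|\varpi|^k$ for all $i$. We define
$$
e\colon W\times\B^m\to\B^{d+m}_P,\qquad (w,b)\mapsto(x(w),y(w)+\varpi^kb).
$$
It is the composition of an open immersion of $W\times\B^m$ into itself with $x\times\mathrm{id}$, so it is \'etale. By the choice of $k$, the fiber product of $e$ with itself lies over the diagonal of $W$ and hence equals $W\times\B^m$. Thus $e$ is an \'etale monomorphism, that is, an open immersion.

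For (2), we use $(w,b,c)\mapsto(e(w,b),g(w)+c)$. For (3), we use $(w,b)\mapsto e(w,\varpi^kb)$ with $k$ given by Lemma \ref{lem:compact}.
\end{proof}

\begin{prop}\label{prop:ball}
Let $V$ be smooth and qcqs over $P$. There is a quasi-compact open subset $T$ of a polydisc over $P$ such that $\Q_P(V)\cong\Q_P(T)$.
\end{prop}
\begin{proof}
We first replace $V$ by a diagram of open subsets, and then realize the colimit of this diagram geometrically.
\\
{\it Step 1:} We choose a finite cover $\{V_i\}$ of $V$ by affinoids having tubes, with cores $\iota_i\colon V_i\to\B_P^{N_i}$. Let $\Pi$ be the poset of non-empty sets of indices. For $J\in\Pi$ we put $N_J=\sum_{i\in J}N_i$. By Lemma \ref{lem:tubes}(2) the map $\iota_J=(\iota_i)_{i\in J}\colon V_J\to\B^{N_J}_P$ is the core of a tube, whose image we call $T_J$. By Lemma \ref{lem:tubes}(3) and induction on the cardinality of $J$, we may and do assume that the coordinate projection sends $T_J$ into $T_I$ whenever $I\subset J$.

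We put $N=\sum_iN_i$ and let $T'_J$ be the inverse image of $T_J$ in $\B^N_P$, so that $T'_J\subset T'_I$ for $I\subset J$. We have maps of $\Pi^{\mathrm{op}}$-diagrams $V_\bullet\to T_\bullet\leftarrow T'_\bullet$ which induce equivalences of motives by (M1). From (M2) we get
$$
\Q_P(V)\cong\colim_{J\in\Pi^{\mathrm{op}}}\Q_P(T'_J).
$$
{\it Step 2:} Let $\Sigma$ be the poset of non-empty chains in $\Pi$. We consider the polydisc
$$
\Delta=\Big\{(z_\sigma)_{\sigma\in\Sigma}\in\B^{\Sigma}_P\;:\;\sum_\sigma z_\sigma=1\Big\}
$$
and, for $J\in\Pi$, its rational subset $O_J$ defined by $|z_\sigma|\leq|\varpi|$ for all chains $\sigma$ of which $J$ is not a member. For a non-empty subset $\tau\subset\Pi$, the intersection $O_\tau=\bigcap_{J\in\tau}O_J$ is defined by $|z_\sigma|\leq|\varpi|$ for all $\sigma\not\supset\tau$. If $\tau$ is not a chain, this constrains every coordinate and $O_\tau$ is empty. If $\tau$ is a chain, we can eliminate $z_\tau$ and we see that $O_\tau$ is isomorphic to a polydisc. We set
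$$
T=\bigcup_{J\in\Pi}T'_J\times_PO_J\subset\B^N_P\times_P\Delta.
$$
We apply (M2) to this cover. The terms indexed by subsets which are not chains vanish and receive no arrows from the other terms, so they can be discarded. By (M1) we obtain
$$
\Q_P(T)\cong\colim_{\sigma\in\Sigma^{\mathrm{op}}}\Q_P(T'_{\max\sigma}\times_PO_\sigma)\cong\colim_{\sigma\in\Sigma^{\mathrm{op}}}\Q_P(T'_{\max\sigma}).
$$
For each $J$, the poset $\{\sigma:\max\sigma\subset J\}$ is the barycentric subdivision of a poset with a largest element, hence weakly contractible. The functor $\max\colon\Sigma^{\mathrm{op}}\to\Pi^{\mathrm{op}}$ is then cofinal, and we conclude by Step 1.
\end{proof}

\section{A geometric Dwork's trick}\label{sec:henon}

\subsection{Recollection on the functor $\mcD$}
We write $\mcY=\mcY_{(0,\infty)}(P)$ and $\mcX=\mcX(P)=\mcY/\varphi^\Z$. For $m\geq0$ we consider the affinoids
$$
U_m=\{|p|\leq|[\varpi]|^{p^m}\}\subset\mcY_{[0,\infty)}(P).
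$$
One has $\varphi(U_{m+1})=U_m$ and $P=\{p=0\}\sim\varprojlim U_m$. Given $m\geq1$, we pick an integer $c$ with $p^m<c<p^{m+1}$ and put
$$
A'=\{|[\varpi]|^{c}\leq|p|\leq|[\varpi]|^{p^m}\},\qquad A''=\{|[\varpi]|^{p^{m+1}}\leq|p|\leq|[\varpi]|^{c}\}.
$$
We also let $S_0$ and $S_1$ be the open subsets of $A''$ where $|p|$ equals $|[\varpi]|^c$ and $|[\varpi]|^{p^{m+1}}$ respectively. Then $A'$ and $A''$ form an open cover of $\mcX$. Their intersection in $\mcX$ is $S_0\sqcup S_1$, which embeds in $A'$ by the inclusion on $S_0$ and by $\varphi$ on $S_1$.

By \cite[Proposition 5.3 and Corollary 5.5]{lbv} the functor $\mcD$ can be computed as follows.

\begin{prop}\label{prop:D}
Let $M$ be a compact motive over $U_m$ and let $\alpha\colon M|_{U_{m+1}}\to\varphi^*M$ be an equivalence whose restriction to $P$ is the relative Frobenius $M|_P\to\varphi^*(M|_P)$. Then $\mcD(M|_P)$ is obtained by gluing $M|_{A'}$ and $M|_{A''}$ along the identity over $S_0$ and along $\alpha$ over $S_1$.\qed
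\end{prop}

\subsection{The H\'enon bundles}

\begin{dfn}
Let $N,k\geq1$. We use coordinates $x=(x_1,\ldots,x_N)$, $y=(y_1,\ldots,y_N)$ on the analytic affine space $\A^{2N}$ over $\Q_p$ and we write $x^p$ for $(x_1^p,\ldots,x_N^p)$. We put
$$
H_k(x,y)=(x^p+p^ky,x).
$$
This is an automorphism, with inverse $(x,y)\mapsto(y,p^{-k}(x-y^p))$. The \emph{H\'enon bundle} is the quotient
$$
\mcH_{N,k}=(\mcY\times_{\Q_p}\A^{2N})/(\varphi\times H_k)^\Z.
$$
It is smooth and separated over $\mcX$, being locally on $\mcX$ an affine space.
\end{dfn}

\begin{thm}\label{thm:A}
Let $V$ be smooth and qcqs over $P$. There exist $N,k$ and a quasi-compact open subset $Z\subset\mcH_{N,k}$ such that $\mcD(\Q_P(V))\cong\Q_{\mcX}(Z)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:ball} we may and do replace $V$ by a quasi-compact open subset $T\subset\B^N_P$. The proof is divided into three steps.
\\
{\it Step 1:} We lift $T$ and its Frobenius. The space $|\B^N_P|$ is the intersection of the quasi-compact open subsets $|\B^N_{U_m}|$ of $|\B^N_{U_0}|$. We can thus choose a quasi-compact open subset $\mcT\subset\B^N_{U_0}$ whose restriction to $P$ is $T$. Its pullback $\varphi^*\mcT$ is a quasi-compact open subset of $\B^N_{U_1}$.

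Let $F$ be the endomorphism $x\mapsto x^p$ of $\B^N$. Over $P$ it induces the relative Frobenius $T\to\varphi^*T$. Hence the constructible set $\mcT_{U_1}\setminus F^{-1}(\varphi^*\mcT)$ does not meet $\B^N_P$, and by compactness it does not meet $\B^N_{U_{m+1}}$ for $m\gg0$. We obtain a morphism
$$
F\colon\mcT_{U_{m+1}}\to\varphi^*(\mcT_{U_m}).
$$
The cone of the induced map of motives is compact, and it vanishes over $P$ by \cite[Corollary 2.22]{lbv}. By (M3) it is zero, up to increasing $m$. We can then apply Proposition \ref{prop:D} to $M=\Q_{U_m}(\mcT_{U_m})$ and to the map $\alpha$ induced by $F$.
\\
{\it Step 2:} We turn $F$ into an open immersion over $S_1$. The map
$$
\mcT_{S_1}\times\B^N\to\B^N_{S_1},\qquad(x,b)\mapsto x^p+b
$$
sends the zero section into the open subset $(\varphi^*\mcT)_{S_1}$. As $p$ is a topologically nilpotent unit on $S_1$, Lemma \ref{lem:compact} provides a $k\geq1$ such that the whole subset $\{|b_i|\leq|p|^k\}$ is sent there. Therefore $H_k$ restricts to an open immersion
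$$
H_k\colon\mcT_{S_1}\times\B^N\to(\varphi^*\mcT)_{S_1}\times\B^N.
$$
Its composition with the zero section on the source and with the projection on the target is $F$. Thus, under the identifications (M1), it induces $\alpha|_{S_1}$ on motives.
\\
{\it Step 3:} The spaces $Z'=\mcT_{A'}\times\B^N$ and $Z''=\mcT_{A''}\times\B^N$ map isomorphically onto quasi-compact open subsets of $\mcH_{N,k}$. We let $Z$ be their union. By Step 2 we have
$$
Z'\cap Z''=(\mcT_{S_0}\sqcup\mcT_{S_1})\times\B^N.
$$
This space embeds in $Z''$ by the inclusion. It embeds in $Z'$ by the inclusion on the first component and by $\varphi\times H_k$ on the second.

Let $j'$, $j''$ and $j$ be the open immersions of $A'$, $A''$ and $S_0\sqcup S_1$ in $\mcX$, and put $E=\mcD(\Q_P(T))$. By Proposition \ref{prop:D} and Step 2, the projections give a diagram
$$
\xymatrix{
\Q_\mcX(Z')\ar[d]^{\sim}&\Q_\mcX(Z'\cap Z'')\ar[l]\ar[r]\ar[d]^{\sim}&\Q_\mcX(Z'')\ar[d]^{\sim}\\
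j'_\sharp j'^*E&j_\sharp j^*E\ar[l]\ar[r]&j''_\sharp j''^*E
}
$$
whose two squares commute up to homotopy. The pushouts of the rows are then equivalent. The pushout of the upper row is $\Q_\mcX(Z)$ by (M2). By the projection formula, the lower row is the tensor product of $E$ with the diagram that (M2) attaches to the cover $\{A',A''\}$ of $\mcX$, so its pushout is $E$.
\end{proof}

\begin{cor}
With the notation above, one has $\dR^{\FF}_P(V)\cong\dR_{\mcX}(Z)$. For any untilt $P^\sharp\to\mcX$, the motivic tilting equivalence sends $\Q_P(V)$ to the motive of the smooth quasi-compact variety $Z\times_\mcX P^\sharp$.
\end{cor}
\begin{proof}
By definition $\dR^{\FF}_P=\dR_\mcX\circ\mcD$. The tilting equivalence is the composition of $\mcD$ with the pullback to $P^\sharp$, see the proof of \cite[Theorem 5.13]{lbv}.
\end{proof}

\begin{rmk}
The variety $Z$ depends on many choices and its relative dimension is usually much larger than that of $V$. Only its motive is canonical.
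\end{rmk}

\section{Period sheaves over the Fargues-Fontaine curve}\label{sec:periods}

We now fix an algebraically closed perfectoid field $C$ of characteristic $p$ with pseudo-uniformizer $\varpi$. From here on we write $\mcY$ and $\mcX$ for the spaces attached to $\Spa(C,\mcO_C)$, and we put $G=\Gal(\overline{\Q}_p/\Q_p)$. Tensor products of vector spaces, completed or not, are taken over $\Q_p$.

\subsection{Recollection on the curve and on the pro-\'etale site}
The space $\mcY$ is a union of affinoids $\mcY_I=\Spa(B_I,B_I^+)$ defined by conditions $|u|\leq1$, $|v|\leq1$ with $u=p^b/[\varpi]^a$ and $v=[\varpi]^{a'}/p^{b'}$. The ring $B_I$ is obtained from $W(\mcO_C)[u,v]$ by $p$-adically completing and inverting $p$. We call \emph{basic} a non-empty open subset $U=\Spa(A,A^+)$ of $\mcX$ which is the isomorphic image of a rational subset of some $\mcY_I$. We use the following facts.
\begin{enumerate}[(X1)]
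\item If $U$ is basic, the Banach algebra $A$ is strongly noetherian \cite{ked-noeth} and $A\ho\C_p$ is perfectoid \cite[Theorem 5.3.9]{kl}.
\item Pullback identifies the finite \'etale covers of $\Spa\Q_p$ with those of $\mcX$ (\cite[Th\'eor\`eme 8.6.1]{ff}, \cite[Theorem 13.5.7]{berkeley}).
\item One has $R\Gamma(\mcX,\mcO)=\Q_p$ (see \cite[Section 8.2]{ff} and \cite[Section 8.7]{kl}).
\end{enumerate}

By (X1), smooth spaces over $\mcX$ are locally noetherian. They have a pro-\'etale site in the sense of \cite{scholze-ph}, with sheaves $\hO$, $\BdR^+$ and $\BdR$. For $a<b$ we put
$$
\BdR^{[a,b)}=\Fil^a\BdR/\Fil^b\BdR,\qquad B^{[a,b)}=t^aB^+_{\dR}/t^bB^+_{\dR},
$$
where $B_{\dR}^+$ is Fontaine's ring for $\C_p$. The sheaves $\BdR^{[a,b)}$ have graded pieces $\hO(j)$ and are acyclic on affinoid perfectoid objects \cite[Theorem 6.5]{scholze-ph}. For a space $W$ over $\Q_p$ we write $W_{\C_p}$ for the pro-\'etale cover $\varprojlim W_K$, with $K\subset\overline{\Q}_p$ finite over $\Q_p$. If $U$ is basic, $U_{\C_p}$ is affinoid perfectoid and $\hO(U_{\C_p})=A\ho\C_p$.

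\begin{rmk}\label{rmk:banach}
Any $\Q_p$-Banach space $M$ is isomorphic to a space of null families $c_0(I,\Q_p)$, so that $M\ho M'=c_0(I,M')$. Hence $M\ho-$ preserves exact sequences of Banach spaces, and $(M\ho M')^G=M\ho M'^G$ when $G$ acts on $M'$ only. Also, $\Q_p$ is a topological direct summand of $\C_p$.
\end{rmk}

\subsection{A relative Poincar\'e lemma}

\begin{dfn}
Let $T=\Spa(S,S^+)$ be affinoid perfectoid over $\Q_p$. A \emph{$k$-thickening} of $T$ is a Banach algebra $E$ over $\BdR^{[0,k)}(T)$, with a continuous map of $\BdR^{[0,k)}(T)$-algebras $\theta\colon E\to S$ such that $(\ker\theta)^k=0$.
\end{dfn}

\begin{lemma}\label{lem:lift}
Let $E$ be a $k$-thickening of $T$.
\begin{enumerate}
\item Every $x\in E$ with $\theta(x)\in S^+$ is power-bounded.
\item Let $T\to\Spa(R',R'^+)\to\Spa(R,R^+)$ be maps over $\Q_p$, the second being a composition of rational embeddings and finite \'etale maps. Any continuous lift $R\to E$ of $R\to S$ extends uniquely to a continuous lift $R'\to E$ of $R'\to S$.
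\end{enumerate}
\end{lemma}
\begin{proof}
The image of $W(S^{\flat+})$ in $E$ is a bounded subring that surjects onto $S^+$. So $x$ is the sum of an element of this subring and a nilpotent element, which proves (1). For a rational embedding, (2) follows from (1) and the universal property of $R\langle f_1/g,\ldots,f_n/g\rangle$, since elements of $E$ that are units in $S$ are units. For a finite \'etale map it is the usual lifting property, and continuity is automatic because $R'$ is a finite projective $R$-module.
\end{proof}

The next statement is where the curve differs from a rigid analytic variety of positive dimension: its structure sheaf has a canonical lift to $\BdR^+$.

\begin{prop}\label{prop:section}
Let $U=\Spa(A,A^+)$ be basic and let $T=\Spa(S,S^+)\to U$ be affinoid perfectoid. The map $A\to S$ has a continuous lift $s\colon A\to\BdR^{[0,k)}(T)$ which is natural in $T$, $U$ and $k$. It induces $G$-equivariant isomorphisms
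$$
A\ho B^{[a,b)}\cong\BdR^{[a,b)}(U_{\C_p}).
$$
\end{prop}
\begin{proof}
We realize $U$ as a rational subset of $\mcY_I$. The map $W(\mcO_C)\to S^+$ gives a map $\mcO_C\to S^+/p$ and hence, $\mcO_C$ being perfect, a map $\mcO_C\to S^{\flat+}$. Taking Witt vectors we get a lift
$$
W(\mcO_C)\to W(S^{\flat+})\to\BdR^{[0,k)}(T)
$$
with bounded image. The image of $[\varpi]$ is a unit, and the images of $u$ and $v$ are power-bounded by Lemma \ref{lem:lift}(1). The lift therefore extends uniquely to $B_I$, and then to $A$ by Lemma \ref{lem:lift}(2). The construction is natural in $T$ and $k$ and is compatible with restrictions. It is also compatible with $\varphi$, which is induced by an automorphism of $\mcO_C$, so it does not depend on the chosen realization of $U$ in $\mcY$. The last map is an isomorphism since it is one on graded pieces, which are $A\ho\C_p(j)$ on both sides.
\end{proof}

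For the rest of this section we fix a basic $U$ and a smooth morphism $Z\to U$, and we write $\Omega^j$ for $\Omega^j_{Z/U}$. An affinoid open subset $W=\Spa(R,R^+)$ of $Z$ is \emph{small} if it has a $U$-map $(z_1,\ldots,z_d)\colon W\to\T^d_U$ which is a composition of rational embeddings and finite \'etale maps. Small affinoids form a basis of $Z$. We view thickenings of perfectoid spaces over $U$ as $A$-algebras by means of $s$.

\begin{lemma}\label{lem:univ}
Let $W$ be small and let $T\to W$ be affinoid perfectoid. Among the $k$-thickenings $E$ of $T$ equipped with a continuous $A$-algebra lift $R\to E$ of $R\to\hO(T)$, there is an initial one $\mcP_k(T)$. For any lifts $\tau_i\in\BdR^+(T)$ of the $z_i$ one has
$$
\mcP_k(T)=\BdR^+(T)[X_1,\ldots,X_d]/(\ker\theta,X_1,\ldots,X_d)^k,\qquad X_i=z_i-\tau_i.
$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lift}(2), a lift to $E$ amounts to a lift of $A\langle z_1^{\pm1},\ldots,z_d^{\pm1}\rangle\to\hO(T)$. By Lemma \ref{lem:lift}(1), the latter amounts to an arbitrary choice of the elements $z_i-\tau_i\in\ker(E\to\hO(T))$.
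\end{proof}

The explicit formula shows that $T\mapsto\mcP_k(T)$ defines a sheaf on $W_{\proet}$. By the universal property, this sheaf does not depend on the coordinates and is compatible with restriction to rational subsets of $W$. We thus get a sheaf of $\mcO_Z$-algebras $\mcP_k$ on $Z_{\proet}$. There is a unique $\BdR^+$-linear derivation
$$
\nabla\colon\mcP_k\to\mcP_{k-1}\otimes_{\mcO_Z}\Omega^1
$$
extending $d\colon\mcO_Z\to\Omega^1$. Indeed it must be $\sum_i\partial/\partial X_i\otimes dz_i$, and this derivation agrees with $d$ on $A\langle z^{\pm1}\rangle$, hence on $R$.

\begin{dfn}
We put $\OB^+=\varprojlim\mcP_k$, filtered by the kernels of the maps to the $\mcP_k$. We filter $\OB=\OB^+[t^{-1}]$ by $\Fil^r\OB=\sum_{m\geq0}t^{-m}\Fil^{r+m}\OB^+$, and we put $\OB^{[a,b)}=\Fil^a\OB/\Fil^b\OB$.
\end{dfn}

Here $t$ exists pro-\'etale locally and is unique up to $\Z_p^\times$. By Lemma \ref{lem:univ} we have, pro-\'etale locally,
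\begin{equation}\tag{$\star$}\label{eq:gr}
\gr^r\OB=t^r\,\hO[X_1/t,\ldots,X_d/t].
\end{equation}

\begin{prop}\label{prop:poincare}
For all $a<b$ the following sequence of sheaves on $Z_{\proet}$ is exact:
$$
0\to\BdR^{[a,b)}\to\OB^{[a,b)}\stackrel{\nabla}{\to}\OB^{[a-1,b-1)}\otimes_{\mcO_Z}\Omega^1\stackrel{\nabla}{\to}\OB^{[a-2,b-2)}\otimes_{\mcO_Z}\Omega^2\to\cdots
$$
\end{prop}
\begin{proof}
It suffices to treat the case $b=a+1$. By \eqref{eq:gr} the sequence is then, locally, the augmented de Rham complex of a polynomial ring over the $\Q$-algebra $\hO$.
\end{proof}

\begin{lemma}\label{lem:local}
If $W=\Spa(R,R^+)$ is small, the natural map
$$
R\ho B^{[a,b)}\to R\Gamma(W_{\C_p},\OB^{[a,b)})
$$
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By d\'evissage and multiplication by powers of $t$, we may assume $[a,b)=[0,1)$. Let $\widetilde{W}\to W_{\C_p}$ be the cover obtained by adjoining all $p$-power roots of the $z_i$. It is Galois with group $\Gamma=\Z_p(1)^d$, and we let $\gamma_1,\ldots,\gamma_d$ be the generators corresponding to $t$. By (X1) and \cite[Lemmas 4.5 and 4.6]{scholze-ph} the cover $\widetilde{W}$ is affinoid perfectoid, with
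$$
\widetilde{R}=\hO(\widetilde{W})=\widehat{\bigoplus}_{\mu\in(\Z[1/p]\cap[0,1))^d}(R\ho\C_p)\,z^\mu.
$$
We take $\tau_i=[z_i^\flat]$ and let $Y_i$ be the class of $t^{-1}\log(z_i/\tau_i)$ in $\gr^0\OB$. Then $Y_i=z_i^{-1}X_i/t$ and $\gamma_i(Y_j)=Y_j-\delta_{ij}$. We apply the Cartan-Leray spectral sequence to polynomials of bounded degree in \eqref{eq:gr} and pass to the colimit, using that $W_{\C_p}$ is qcqs. This identifies $R\Gamma(W_{\C_p},\gr^0\OB)$ with the Koszul complex of the operators $\gamma_i-1$ on $\widetilde{R}[Y_1,\ldots,Y_d]$ (see \cite[Lemma 7.3]{bms}).

We write $\widetilde{R}=(R\ho\C_p)\oplus N_1\oplus\cdots\oplus N_d$, where $N_i$ collects the $\mu$ whose first non-zero entry is $\mu_i$. On such a component $\gamma_i-1$ acts as $\zeta-1$ for a $p$-power root of unity $\zeta\neq1$. As $|\zeta-1|\geq|p|$, the operator $\gamma_i-1$ is invertible on $N_i$. It is then invertible on $N_i[Y_1,\ldots,Y_d]$, as one sees by filtering by the degree. So these summands have acyclic Koszul complexes. On $\Q[Y]$ the operator $g(Y)\mapsto g(Y-1)-g(Y)$ is surjective with kernel $\Q$. Hence the Koszul complex of the remaining summand is a resolution of $R\ho\C_p$.
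\end{proof}

Suppose now that $Z\to U$ is also quasi-compact and separated. We fix a finite affinoid cover of $Z$ and let $K_j$ be the alternating \v{C}ech complex of $\Omega^j$, which is a bounded complex of Banach $A$-modules. We define $K^{[a,b)}$ as the total complex of
$$
K_0\ho B^{[a,b)}\stackrel{d\otimes1}{\longrightarrow}K_1\ho B^{[a-1,b-1)}\stackrel{d\otimes1}{\longrightarrow}K_2\ho B^{[a-2,b-2)}\to\cdots
$$

\begin{prop}\label{prop:push}
There are $G$-equivariant isomorphisms
$$
H^n(K^{[a,b)})\cong H^n(Z_{\C_p},\BdR^{[a,b)}).
$$
They are linear over $A\ho B^{[0,b-a)}$, natural in $U$, and compatible with the long exact sequences attached to $a<b<c$.
\end{prop}
\begin{proof}
Let $\lambda$ be the projection from the pro-\'etale site of $Z_{\C_p}$ to the analytic site of $Z$. For a Banach space $M$, Tate's acyclicity theorem and Remark \ref{rmk:banach} show that $W\mapsto\Omega^j(W)\ho M$ defines a sheaf $\Omega^j\ho M$ which is acyclic on affinoids. By Proposition \ref{prop:poincare} and Lemma \ref{lem:local}, the object $R\lambda_*\BdR^{[a,b)}$ is represented by the complex with terms $\Omega^j\ho B^{[a-j,b-j)}$ and differential $d\otimes1$. Finite intersections of the affinoids of the cover are affinoid, so its hypercohomology is computed by $K^{[a,b)}$. All the maps involved are canonical, and this gives the compatibilities.
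\end{proof}

\section{Smooth proper families over the curve}\label{sec:proper}

\subsection{The comparison theorem}
The global input is the following known result.

\begin{thm}\label{thm:primitive}
Let $f\colon Z\to S$ be a smooth proper morphism of locally noetherian adic spaces over $\Q_p$. The sheaves $R^nf_*\widehat{\Z}_p$ on $S_{\proet}$ are lisse, and the natural maps
$$
R^nf_*\widehat{\Z}_p\otimes_{\widehat{\Z}_p}\hO_S\to R^nf_*\hO_Z
$$
are isomorphisms.
\end{thm}
\begin{proof}
The sheaves $R^nf_*\F_p$ are local systems by \cite[Theorem 10.5.1]{berkeley}, see also \cite{lrz}. The maps $R^nf_*\F_p\otimes\mcO^+/p\to R^nf_*(\mcO^+/p)$ are almost isomorphisms by \cite[Corollary 5.11]{scholze-ph}. One passes to $\Z/p^k$ by d\'evissage, and to the limit as in \cite[Proposition 8.2 and the proofs of Theorems 8.4 and 8.8(i)]{scholze-ph}.
\end{proof}

\begin{dfn}
Let $f\colon Z\to\mcX$ be smooth and proper. By Theorem \ref{thm:primitive} and (X2), the sheaf $R^nf_*\widehat{\Z}_p[1/p]$ comes from a finite-dimensional continuous $\Q_p$-representation of $G$, that we denote by $L^n$. We put
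$$
D^n=D_{\dR}(L^n)=(L^n\otimes B_{\dR})^G,\qquad D^{n,j}=(L^n\otimes\C_p(j))^G.
$$
\end{dfn}

These spaces are finite-dimensional, and there are exact sequences
$$
0\to\Fil^{j+1}D^n\to\Fil^jD^n\to D^{n,j}.
$$
We can now prove the main result of this section.

\begin{thm}\label{thm:B}
Let $f\colon Z\to\mcX$ be smooth and proper. The representations $L^n$ are de Rham, the Hodge to de Rham spectral sequence of $f$ degenerates, and there are canonical isomorphisms
$$
R^if_*\Omega^j_{Z/\mcX}\cong D^{i+j,j}\otimes\mcO_\mcX,\qquad\Fil^aR^nf_*\Omega^\bullet_{Z/\mcX}\cong\Fil^aD^n\otimes\mcO_\mcX.
$$
\end{thm}
\begin{proof}
It suffices to construct these isomorphisms on the cohomology of $Z_U$ for every basic $U=\Spa(A,A^+)$, naturally in $U$. We use the complexes $K_j$ and $K^{[a,b)}$ attached to $Z_U\to U$.
\\
{\it Step 1:} By Theorem \ref{thm:primitive} and induction on $b-a$, the natural maps
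$$
L^n\otimes\BdR^{[a,b)}\to R^nf_*\BdR^{[a,b)}
$$
are isomorphisms of sheaves over $U_{\C_p}$. Since $U_{\C_p}$ is affinoid perfectoid, the Leray spectral sequence and Propositions \ref{prop:section} and \ref{prop:push} give $G$-equivariant isomorphisms
\begin{equation}\tag{$\star\star$}\label{eq:comp}
H^n(K^{[a,b)})\cong A\ho(L^n\otimes B^{[a,b)}).
\end{equation}
In particular, for $a<b<c$ the map $H^n(K^{[a,c)})\to H^n(K^{[a,b)})$ is surjective, so the connecting map $H^n(K^{[a,b)})\to H^{n+1}(K^{[b,c)})$ vanishes.
\\
{\it Step 2:} We compute the Hodge cohomology. In $K^{[a,a+1)}$ the maps $d\otimes1$ are zero, so that \eqref{eq:comp} becomes
\begin{equation}\tag{$+$}\label{eq:ht}
\bigoplus_jH^{n-j}(K_j\ho\C_p)(a-j)\cong A\ho(L^n\otimes\C_p(a)).
\end{equation}
By Remark \ref{rmk:banach} the $A$-module $H^{n-a}(K_a)$ injects into the $G$-invariants of the left hand side, while the $G$-invariants of the right hand side are $D^{n,a}\otimes A$. As $A$ is noetherian, all the modules $H^i(K_j)$ are finitely generated.

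This implies that the differentials of $K_j$ have closed image. Indeed, let $Z^i$ and $B^i$ be the modules of cocycles and coboundaries. Choosing generators of $H^i(K_j)$ gives a continuous surjection $K_j^{i-1}\oplus A^r\to Z^i$, which is open. The inverse image of $B^i$ is the sum of $K_j^{i-1}$ and of a submodule of $A^r$. It is closed because $A$ is a noetherian Banach algebra, so $B^i$ is closed.

By Remark \ref{rmk:banach} we deduce $H^i(K_j\ho\C_p)=H^i(K_j)\ho\C_p$. By \cite{tate} one has $\C_p^G=\Q_p$ and $\C_p(r)^G=0$ for $r\neq0$. Taking invariants in \eqref{eq:ht} we therefore get isomorphisms
$$
\beta_a\colon H^{n-a}(Z_U,\Omega^a)\stackrel{\sim}{\to}D^{n,a}\otimes A
$$
for all $a\in\Z$. Both sides of \eqref{eq:ht} are then free over $A\ho\C_p$, and comparing their ranks gives
$$
\sum_j\dim D^{n,j}=\dim L^n.
$$
{\it Step 3:} We construct the comparison map. Let $F^aK$ be the total complex of $K_a\to K_{a+1}\to\cdots$, which computes $R\Gamma(Z_U,\Omega^{\geq a})$. The rule $x\mapsto x\otimes1$ defines maps of complexes $F^aK\to K^{[a,b)}$ with $G$-invariant image. By \eqref{eq:comp} they induce maps
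$$
H^n(F^aK)\to(L^n\otimes B^{[a,b)})^G\otimes A.
$$
For $b$ larger than the relative dimension of $f$ we have $D^{n,b}=0$ by Step 2. From that point on, the inverse system of the finite-dimensional spaces $(L^n\otimes B^{[a,b)})^G$ has injective transition maps. It is thus eventually constant, with value its limit $\Fil^aD^n$. Taking $b\gg0$ we obtain $A$-linear maps
$$
\alpha_a\colon H^n(F^aK)\to\Fil^aD^n\otimes A
$$
which are compatible with each other and with the $\beta_a$.
\\
{\it Step 4:} We show by descending induction on $a$ that $\alpha_a$ is an isomorphism for all $n$. For $a\gg0$ both sides vanish. Suppose that the claim holds for $a+1$, and consider the connecting map
$$
\delta\colon H^{n-a}(K_a)\to H^{n+1}(F^{a+1}K).
$$
The composition $\alpha_{a+1}\circ\delta$ factors through the connecting map $H^n(K^{[a,a+1)})\to H^{n+1}(K^{[a+1,b)})$, which is zero by Step 1. As $\alpha_{a+1}$ is injective, we get $\delta=0$ in every degree. We then have a commutative diagram with exact rows
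$$
\xymatrix@C=1.3em{
0\ar[r]&H^n(F^{a+1}K)\ar[r]\ar[d]^{\alpha_{a+1}}&H^n(F^aK)\ar[r]\ar[d]^{\alpha_a}&H^{n-a}(K_a)\ar[r]\ar[d]^{\beta_a}&0\\
0\ar[r]&\Fil^{a+1}D^n\otimes A\ar[r]&\Fil^aD^n\otimes A\ar[r]&D^{n,a}\otimes A
}
$$
whose outer vertical maps are invertible. It follows that the last map of the lower row is surjective and that $\alpha_a$ is invertible.

The vanishing of all the maps $\delta$ is the degeneration of the spectral sequence. Moreover $\gr^aD^n=D^{n,a}$ for all $a$. Hence $\dim D^n=\dim L^n$ by Step 2, that is, $L^n$ is de Rham.
\end{proof}

We recall that for a smooth proper variety $W$ over an algebraically closed complete extension $C^\sharp$ of $\Q_p$, the \emph{Hodge-Tate filtration} on $H^n_{\et}(W,\Q_p)\otimes C^\sharp=H^n(W_{\proet},\hO)$ is given by the images $\Fil_m$ of the groups $H^n(W,\tau_{\leq m}R\nu_*\hO)$, with $\nu\colon W_{\proet}\to W_{\et}$. One has $R^j\nu_*\hO\cong\Omega^j_W(-j)$, see \cite[Section 3.3]{scholze-cdm}.

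\begin{cor}\label{cor:HT}
Let $f\colon Z\to\mcX$ be smooth and proper. Let $x$ be a classical point of $\mcX$ with residue field $C^\sharp$ and fix an embedding $\overline{\Q}_p\subset C^\sharp$, which identifies $H^n_{\et}(Z_x,\Q_p)$ with $L^n$. The Hodge-Tate filtration of $Z_x$ is
$$
\Fil_m=\bigoplus_{j\leq m}D^{n,j}\otimes C^\sharp(-j)\subset L^n\otimes C^\sharp.
$$
\end{cor}
\begin{proof}
We choose a basic $U\cong\mcY_I$ containing $x$. The embedding lifts $x$ to $U_{\C_p}$. By the proof of Proposition \ref{prop:push}, the image of $H^n(Z_U,\tau_{\leq m}R\lambda_*\hO)$ in \eqref{eq:ht} for $a=0$ is the sum of the terms with $j\leq m$. Restricting to $Z_x$, we see that $\Fil_m$ contains the right hand side of the statement.

The point $x$ is defined by a non-zero-divisor $\xi\in A$. It is a non-zero-divisor on the terms of $K_j$ by smoothness, and $K_j/\xi$ computes $R\Gamma(Z_x,\Omega^j)$. Since $K_j$ has free cohomology, we get $\dim H^{n-j}(Z_x,\Omega^j)=\dim D^{n,j}$. Hence $\dim\Fil_m\leq\sum_{j\leq m}\dim D^{n,j}$ and the inclusion is an equality.
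\end{proof}

\begin{rmk}
Theorem \ref{thm:B} and Corollary \ref{cor:HT} rule out $p$-adic twistor families. For any smooth proper family of K3 surfaces or of abeloid varieties over $\mcX$, algebraic or not, the Hodge bundles are trivial and the Hodge-Tate periods of all the classical fibers are given by a single point of the flag variety, defined over $\C_p$.
\end{rmk}

\begin{exm}
The family $Z$ need not come from $\Q_p$, as shown by the projective bundle of $\mcO\oplus\mcO(1)$. Nor need $L^n$ occur in the cohomology of a variety over $\Q_p$. To see this, let $E$ be an elliptic curve over $\Q_p$ with good reduction, let $g\in\mathrm{SL}_2(\Z)$ have trace larger than $2$, and put $Z=(\mcY\times E^2)/(\varphi\times g)^\Z$. The covers $\mcY/\varphi^{r\Z}$ of $\mcX$ correspond to the unramified extensions of $\Q_p$. So $L^1$ is the tensor product of $H^1_{\et}(E_{\overline{\Q}_p},\Q_p)$ with an unramified representation on which Frobenius has the eigenvalues of $g$. It is crystalline, but its Frobenius eigenvalues are not Weil numbers.
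\end{exm}

\subsection{Consequences for motives}
We return to an arbitrary admissible perfectoid space $P$ of characteristic $p$.

\begin{dfn}
We let $\RigDA(\mcX(P))^{\mathrm{prop}}$ be the thick subcategory of $\RigDA(\mcX(P))$ generated by the Tate twists of the motives of smooth proper varieties over $\mcX(P)$. We say that a perfect complex on $\mcX(P)$ has \emph{slope zero} if for every geometric point $\Spa(C,\mcO_C)\to P$ its pullback to $\mcX(C)$ has trivial vector bundles as cohomology sheaves.
\end{dfn}

\begin{cor}\label{cor:nogo}
\begin{enumerate}
\item For any $M\in\RigDA(\mcX(P))^{\mathrm{prop}}$ the complex $\dR_{\mcX(P)}(M)$ has slope zero.
\item Let $V$ be smooth and projective over $P$, with a geometric fiber of positive dimension. Then $\mcD(\Q_P(V))$ does not lie in $\RigDA(\mcX(P))^{\mathrm{prop}}$. In particular, it is not a direct summand of a twist or shift of the motive of a smooth proper variety over $\mcX(P)$.
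\end{enumerate}
\end{cor}
\begin{proof}
On constructible motives the de Rham realization is exact, monoidal and compatible with pullbacks \cite[Corollary 4.39]{lbv}. On smooth proper varieties it is perfect and agrees with the usual de Rham cohomology \cite[Proposition 4.43 and Corollary 4.47]{lbv}. The functor $\mcD$ is monoidal and compatible with pullbacks as well. We may and do assume $P=\Spa(C,\mcO_C)$.

By (X3), the functor $-\otimes\mcO_\mcX$ is fully faithful on perfect complexes of $\Q_p$-vector spaces. Its essential image is a thick subcategory, and it consists of the complexes of slope zero. It contains the realizations of smooth proper varieties by Theorem \ref{thm:B}, and those of the Tate motives by \cite[Corollary 4.37(6)]{lbv}. This proves (1).

For (2), we apply Proposition \ref{prop:D} to the motive of $\T^1_{U_m}$ and to the map $z\mapsto z^p$. As this map multiplies $dz/z$ by $p$, the realization $\dR^{\FF}_P$ of the Tate motive is a shift of a line bundle of degree $\pm1$. If $V$ has a component of dimension $d>0$, then $\Q_P(V)$ has as a direct summand a shift of the $d$-th power of the Tate motive, because this holds for the algebraic motive of $V$. Thus one of the cohomology sheaves of $\dR^{\FF}_P(V)$ has a line bundle of degree $\pm d$ as a direct summand, and we conclude by (1).
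\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:B} uses properness, beyond quasi-compactness and separatedness, only through Theorem \ref{thm:primitive}. This is the one ingredient that is missing for the varieties of Theorem \ref{thm:A}, whose de Rham cohomology carries all the slopes of $\dR^{\FF}_P(V)$.
\end{rmk}

\end{document}
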